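\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Esp}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\jet}{\mathbf j}
\newcommand{\M}{\mathcal M}
\newcommand{\Hb}{\mathcal H}

\title{Large deviations for the zeros of Random Trigonometric Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N_K$ count the zeros of $\sum_{n=1}^Ka_n\cos(nt)$ in $[0,\pi]$. For independent standard Gaussian coefficients we prove a Large Deviation Principle for $N_K/K$, together with its local form $\Prob(N_K=k)=\exp(-KI(k/K)+o(K))$. The same rate function governs the stationary trigonometric polynomials and the cardinal sine process. For an arbitrary sub-Gaussian law of the coefficients, random signs included, we show that the exponential rate of a deviation of size $xK$ is equivalent to $x^2/(2\sigma^2)$ as $x\to0$, where $\sigma^2$ depends on the law only through its fourth moment.\\

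Nous \'etablissons un principe de grandes d\'eviations, ainsi que sa forme locale, pour le nombre de z\'eros des polyn\^omes trigonom\'etriques gaussiens. Pour des coefficients sous-gaussiens quelconques, nous d\'eterminons le comportement exact du taux exponentiel au voisinage de la moyenne.
\end{abstract}

\section{Introduction and Main Results}

Let $a_n,b_n$ be independent copies of a real random variable $\xi$ with mean $0$ and variance $1$. The classical and the stationary trigonometric polynomials are
\[
T_K(t)=\frac1{\sqrt K}\sum_{n=1}^Ka_n\cos(nt),\qquad
X_K(t)=\frac1{\sqrt K}\sum_{n=1}^K\big(a_n\cos(nt)+b_n\sin(nt)\big).
\]
We write $N_f[t_1,t_2]$ for the number of distinct zeros of $f$ in $[t_1,t_2]$, and set it equal to $0$ if $f\equiv0$.

For Gaussian $\xi$, the variable $N_{T_K}[0,\pi]$ is typically close to $K/\sqrt3$. Aza\"is, Dalmao \& Le\'on \cite{ADL} proved that it is asymptotically normal, with variance equivalent to $\pi V^2K$, where $\pi V^2\approx0.279$. The question behind their work is to find the distribution of this variable. A Central Limit Theorem describes about $\sqrt K$ of its $K$ possible values. Our first result concerns the others.

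Recall that a sequence $(S_K)$ satisfies the Large Deviation Principle (LDP) with speed $K$ and rate $I$ if $\limsup K^{-1}\log\Prob(S_K\in F)\le-\inf_FI$ for closed $F$ and $\liminf K^{-1}\log\Prob(S_K\in O)\ge-\inf_OI$ for open $O$.

\begin{theorem}\label{main}
Let $\xi$ be Gaussian. There is a continuous convex function $I:[0,1]\to[0,\infty)$ such that $N_{T_K}[0,\pi]/K$ satisfies the LDP with speed $K$ and rate $I$. Moreover, for every $\eps>0$,
\begin{equation}\label{local}
\Prob\big(N_{T_K}[0,\pi]=k\big)=\exp\big(-KI(k/K)+o(K)\big)
\end{equation}
uniformly over the integers $k\in[\eps K,(1-\eps)K]$. The function $I$ vanishes only at $1/\sqrt3$, and $I(1/\sqrt3+x)\sim x^2/(2\pi V^2)$ as $x\to0$.
\end{theorem}

The proof compares several models and yields the following. We put $I=\infty$ outside $[0,1]$.

\begin{corollary}\label{cor}
Let $\xi$ be Gaussian, and let $X$ be the centered stationary Gaussian process with covariance $\sin(t)/t$. Then $N_{X_K}[0,2\pi]/(2K)$ and $N_X[0,K\pi]/K$ satisfy the LDP with the same rate $I$, with speeds $2K$ and $K$ respectively.
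\end{corollary}

Our second main result is for general coefficients. They need not be symmetric or have a density.

\begin{theorem}\label{general}
Assume that $\Esp e^{c\xi^2}<\infty$ for some $c>0$, and put
\[
\sigma^2=\pi V^2+\frac{\Esp\xi^4-3}{15}>0.
\]
Let $(N,L)$ be either $(N_{T_K}[0,\pi],K)$ or $(N_{X_K}[0,2\pi],2K)$. Then, for both signs,
\[
\lim_{x\downarrow0}\ \limsup_{K\to\infty}\left|\frac1{x^2L}\log\Prob\left(\pm\Big(\frac NL-\frac1{\sqrt3}\Big)\ge x\right)+\frac1{2\sigma^2}\right|=0.
\]
\end{theorem}

The tail assumption is necessary even for exponential concentration, see Remark \ref{necessary}. We have no closed formula for $I$, and for non-Gaussian $\xi$ we do not claim that the exponential rate exists at a fixed $x$.\\

\noindent{\bf Background:}
Donsker \& Varadhan \cite{DV} and Bryc \& Dembo \cite{BD} proved LDPs for the empirical measures of stationary Gaussian processes with continuous spectral density. This theory does not apply here, for two reasons. The number of zeros is an unbounded and discontinuous functional. Also, the spectral density of $X$ has a jump, and without continuity of the density the LDP may fail \cite{BD}. A law of the form \eqref{local} was predicted for algebraic polynomials by Schehr \& Majumdar \cite{SM}.\\

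\noindent{\bf Previous works:}
The mean of $N_{T_K}$ goes back to Dunnage \cite{Dun}. For Gaussian $X_K$, Granville \& Wigman \cite{GW} proved the CLT and $\var N_{X_K}[0,2\pi]\sim2\pi V^2K$. Aza\"is \& Le\'on \cite{AL} gave a proof by Wiener chaos, Gass \cite{Gass} treated all cumulants, and Huang, Su \& Wang \cite{HSW} recently obtained a rate of convergence. The effect of the fourth moment on the variance was discovered by Bally, Caramellino \& Poly \cite{BCP} and extended to discrete laws by Do, Nguyen \& Nguyen \cite{DNN}.

For linear deviations of these counts, the results known to us are inequalities. Basu, Dembo, Feldheim \& Zeitouni \cite{BDFZ} proved exponential concentration for a class of stationary Gaussian processes with integrable covariance, which excludes $X$. The closest work is that of Nguyen \& Zeitouni \cite{NZ}. For $X_K$ with bounded or log-Sobolev coefficients, they bound the probability in Theorem \ref{general} by $\exp(-cx^9K)$ whenever $x\ge K^{-c}$. For small fixed $x$, Theorem \ref{general} gives the true power of $x$ and the true constant.\\

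\noindent{\bf The techniques:}
Following an idea of Nazarov \& Sodin \cite{NS}, also used in \cite{NZ}, we separate stable from unstable zeros. We show that the unstable ones are negligible at every exponential rate. The LDP then follows from superadditivity, in the manner of Ruelle and Lanford. No mixing is needed: independent copies of a short polynomial, glued with band-limited windows and slightly dilated, have a covariance that is dominated by that of a long polynomial.

For Theorem \ref{general} we write the number of zeros as a winding number, a variant of the closed Kac--Rice formula of Angst \& Poly \cite{AP}. The main step is an entropy inequality. If the coefficients are conditioned on an event of probability $e^{-DK}$, then the value of the polynomial at a random point, after a very small smoothing, has entropy $O(D)$ relative to the Gaussian law. Its proof combines Stein's identity and de Bruijn's formula with a resampling of the coefficients.

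Section 2 proves the theorems from seven lemmas. These are established in Section 3, and Section 4 lists the notation.

\section{Proof}

The letters $C,c$ denote positive constants that may change from line to line. The coefficients are Gaussian until Section \ref{sec:general}.

\subsection{Scaling and stability of the zeros.}

\noindent{\bf Three models:}
We count the zeros $N_Z=N_Z[0,L]$ of one of the following processes:
\begin{itemize}
\item[(C)] $Z(t)=\sqrt2\,T_K(\pi t/K)$, with $L=K$ and $\mathcal G=\{t\mapsto\pm t+2jL:j\in\mathbb Z\}$;
\item[(Q)] $Z(t)=X_K(\pi t/K)$, with $L=2K$ and $\mathcal G=\{t\mapsto t+jL:j\in\mathbb Z\}$;
\item[(S)] $Z(t)=X(\pi t)$, with $L=K$ and $\mathcal G$ the trivial group.
\end{itemize}
Let $\mathcal D$ be the fundamental domain of $\mathcal G$, namely $[0,L]$ for (C) and (Q), and $\R$ for (S). After relabeling the coefficients, $Z=\sum a_ne_n$ for an orthonormal basis $(e_n)$ of a space $\Hb\subset L^2(\mathcal D)$. This space consists of the $\mathcal G$-invariant functions with spectrum in $[-\pi,\pi]$, which in cases (C) and (Q) are also required to have mean zero. We have $\var Z(t)\le2$, $\Esp\int_0^LZ^2=L$, and $\|h^{(m)}\|\le\pi^m\|h\|$ for $h\in\Hb$.

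Put $\jet f=(f,f',f'')$. The Sobolev inequality on unit intervals gives
\begin{equation}\label{sampling}
\sum_{j=0}^{L-1}|\jet h(t_j)|^2\le C\|h\|^2,\qquad h\in\Hb,\quad t_j\in[j,j+1].
\end{equation}
With $\omega=\pi\lambda$, define
\[
\Theta(\lambda)=\begin{pmatrix}1&0&-\omega^2\\0&\omega^2&0\\-\omega^2&0&\omega^4\end{pmatrix},\qquad
\Sigma=\int_0^1\Theta(\lambda)\,d\lambda>0,\qquad\gamma=N(0,\Sigma).
\]
In model (C) the covariance is $c_K(t-s)+c_K(t+s)$, where $c_K(u)=K^{-1}\sum_{n\le K}\cos(\pi nu/K)$. Summation by parts gives
\begin{equation}\label{kernel}
|c_K^{(j)}(u)|\le C_j/(1+\operatorname{dist}(u,2K\mathbb Z)).
\end{equation}
Thus, in all three models, the covariance of $\jet Z(t)$ tends to $\Sigma$ as $\min(t,L-t)\to\infty$. Fix an integer $t_*\ge1$ such that it lies between $\Sigma/2$ and $2\Sigma$ on $J_*=[t_*,L-t_*]$.

\begin{lemma}\label{decoupling}
There is a constant $p$ such that
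\[
\log\Esp\exp\int_{J_*}R(\jet Z)\le\frac Lp\sup_{t\in J_*}\log\Esp e^{pR(\jet Z(t))},\qquad
\var\int_{J_*}R(\jet Z)\le p\int_{J_*}\Esp R(\jet Z)^2 .
\]
The first inequality holds for measurable $R\ge0$, and the second whenever its right side is finite.
\end{lemma}

\noindent{\bf Crowded zeros:}
For a real entire function $f$ let $\M_f(t)^2=\sum_{m\ge0}(2\pi)^{-2m}f^{(m)}(t)^2$. Taylor's formula gives
\begin{equation}\label{taylor}
|f^{(j)}(t+z)|\le(2\pi)^je^{2\pi|z|}\M_f(t),\qquad z\in\mathbb C .
\end{equation}
If $f$ has at least $m$ zeros within distance $R$ of $t$, then Jensen's formula on the disc of radius $eR$ yields
\begin{equation}\label{jensen}
|f(t)|\le e^{18R-m}\M_f(t).
\end{equation}
A zero $z\in[0,L]$ is \emph{$A$-crowded} if $[z-1,z+1]\cap[0,L]$ contains at least $A$ zeros. An estimate in the spirit of the next one appears in \cite{NZ}.

\begin{lemma}\label{crowded}
Let $f\not\equiv0$, $A\ge72$ and $E=\{t\in[0,L]:|f(t)|\le e^{-A/2}\M_f(t)\}$. If $|E|<L$, then $f$ has at most $216|E|$ zeros that are $A$-crowded.
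\end{lemma}

\noindent{\bf Stability:}
Let $\sg(u)$ be the number of sign changes of $u$ on $[0,L]$, and let $\|\cdot\|_1$ be the norm of $L^1[0,L]$. We call $f$ \emph{$(\eps,\Lambda)$-stable} if
\[
\sg(u)\ge N_f-\eps L-\Lambda\|u-f\|_1\qquad\text{for every piecewise continuous }u .
\]

\begin{lemma}\label{stable}
For all $\eps,M>0$ there is $\Lambda$ such that, in each model and for all large $L$, the process $Z$ is $(\eps,\Lambda)$-stable with probability at least $1-e^{-ML}$.
\end{lemma}

\subsection{The Large Deviation Principle.}

\begin{proposition}\label{gluing}
Let $Y$, of length $\ell$, and $Z$, of length $L$, belong to any two of the models, possibly the same one. Given $\eps,M>0$, the following holds for all large $\ell$. If $x_0,x_1\in[0,M]$ and $p_i:=\Prob(|N_Y/\ell-x_i|\le\eps)\ge e^{-M\ell}$ for $i=0,1$, then
\[
\liminf_{L\to\infty}\frac1L\log\Prob\left(\Big|\frac{N_Z}L-\frac{x_0+x_1}2\Big|\le4\eps\right)\ge\frac{\log(p_0p_1)}{2\ell}-\eps .
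\]
\end{proposition}

\begin{proof}
Take $\Lambda$ from Lemma \ref{stable} for $\eps$ and $M+2$. Choose $\eta\in(0,1)$ with $6\Lambda\sqrt\eta\le\eps/2$ and $M\eta\le\eps/2$, and put $\alpha=1+\eta$. Let $\kappa\ge0$ be an even Schwartz function with integral $1$ and spectrum in $[-\pi\eta,\pi\eta]$. Set $\chi=\ind_{[0,\ell]}*\kappa$. Then $\int|\chi-\ind_{[0,\ell]}|\le C_\eta$ uniformly in $\ell$.

\medskip\noindent{\bf Gluing:}
Let $m=2\lfloor L/(2\alpha\ell)\rfloor$, $J_i=[i\alpha\ell,(i+1)\alpha\ell]$ and $\tau_i(t)=t/\alpha-i\ell$. Take independent copies $Y_0,\dots,Y_{m-1}$ of $Y$. With $\mathcal G$ and $\mathcal D$ those of $Z$, define
\[
\Xi(t)=\alpha^{-1/2}\sum_{g\in\mathcal G}\sum_{i<m}(\chi Y_i)(\tau_i(gt)).
\]
Let $U$ be the same sum with $\ind_{[0,\ell]}$ in place of $\chi$. Thus $U=\alpha^{-1/2}Y_i\circ\tau_i$ inside $J_i$, and we take $U=0$ on the rest of $[0,L]$. Let $\overline\Xi$ be the mean of $\Xi$ on $[0,L]$ if $Z$ is a polynomial, and $0$ otherwise.

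The weight $\chi(\tau_i(gt))$ is the convolution of $\ind_{g^{-1}J_i}$ with a fixed probability density. The intervals $g^{-1}J_i$ do not overlap, so these weights have sum at most $1$. For the same reason, the images of $\chi$ under the group of $Y$ have sum at most $1$. If the $Y_i$ are replaced by elements $h_i$ of the space $\Hb_Y$, the Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{contraction}
\int_{\mathcal D}\Xi^2\le\sum_i\int_\R\chi h_i^2\le\sum_i\|h_i\|^2 .
\end{equation}
Moreover $\Xi$ is $\mathcal G$-invariant, and the dilation puts its spectrum in $[-\pi,\pi]$. Hence $(h_i)\mapsto\Xi-\overline\Xi$ is a contraction $\mathcal A:\Hb_Y^m\to\Hb_Z$. We can thus realize $Z$ as
\[
Z=\Xi-\overline\Xi+W,
\]
where $W$ is centered Gaussian, independent of the $Y_i$, with covariance operator $\mathrm{Id}-\mathcal A\mathcal A^*$.

\medskip\noindent{\bf The remainder is small:}
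Since $\var Y(t)\le2$, for almost every $t\in[0,L]$,
\[
\Esp\,\Xi(t)^2\ge\Esp U(t)^2-4\sum_{g,i}|\chi-\ind_{[0,\ell]}|(\tau_i(gt)).
\]
Also $L\,\Esp\overline\Xi^2\le1$ by \eqref{contraction}. Consequently, for $\ell$ and then $L$ large,
\[
\Esp\int_0^LW^2\le L-m\ell+8mC_\eta+1\le2\eta L .
\]
In particular $\|W\|_1\le3\sqrt\eta L$ with probability at least $1/2$.

\medskip\noindent{\bf Conditioning the blocks:}
The variable $\Delta_i=\int|\chi-\ind_{[0,\ell]}||Y_i|$ has mean and Lipschitz constant at most $2C_\eta$. Hence $\Prob(\Delta_i>\eta\ell)\le\exp(-c_\eta\ell^2)$ for large $\ell$. Let $E_i$ be the event that $Y_i$ is $(\eps,\Lambda)$-stable, $\Delta_i\le\eta\ell$, and $|N_{Y_i}/\ell-x_{i\bmod2}|\le\eps$. Then $\Prob(E_i)\ge p_{i\bmod2}/2$.

On $\bigcap E_i$ we have $\|\Xi-U\|_1\le\alpha^{1/2}\sum\Delta_i\le2\eta L$. When $Z$ is a polynomial, $\overline\Xi=\alpha^{1/2}L^{-1}\sum_i\int\chi Y_i$. Since $E_i$ is invariant under $Y_i\mapsto-Y_i$, given $\bigcap E_i$ the summands are independent and centered, with variances bounded in terms of $\ell$ and $M$. So $|\overline\Xi|\le\eta$ with conditional probability at least $1/2$ for large $L$.

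Thus, with probability at least $\frac14(p_0p_1/4)^{m/2}-e^{-(M+2)L}$, all the $E_i$ hold, $Z$ is stable, and $\|Z-U\|_1\le6\sqrt\eta L$. On this event, the stability of $Z$ and that of the $Y_i$ give respectively
\[
N_Z\le\sum_iN_{Y_i}+m+\eps L+\Lambda\|Z-U\|_1,\qquad
N_Z\ge\sum_i(N_{Y_i}-\eps\ell)-\Lambda\|Z-U\|_1 .
\]
So $|N_Z-\sum N_{Y_i}|\le2\eps L$. Finally, $\sum N_{Y_i}$ is within $\eps L+M(L-m\ell)\le2\eps L$ of $(x_0+x_1)L/2$. Since $m\le L/\ell$, the proposition follows.
\end{proof}

\noindent{\bf The rate function:}
For each model let
\[
\overline s(x)=\lim_{\eps\to0}\limsup_{L\to\infty}L^{-1}\log\Prob(|N_Z/L-x|\le\eps),
\]
and define $\underline s(x)$ in the same way with $\liminf$. Proposition \ref{gluing} with $x_0=x_1$ gives $\underline s_Z\ge\overline s_Y$ for any two models. Hence all six functions equal one function $-I$, with $I$ lower semicontinuous. With $x_0\ne x_1$ the proposition gives midpoint convexity, so $I$ is convex.

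The equality $\underline s=\overline s$ implies the lower bound for open sets and the upper bound for compact sets \cite[Theorem 4.1.11]{DZ}. For the polynomials, $N_Z/L\in[0,1]$ almost surely. For (S), stability with $u=0$ gives $N_Z\le\eps L+\Lambda\|Z\|_1$, so $N_Z/L$ is exponentially tight. This proves the three LDPs, and with them Corollary \ref{cor}.

In model (S) the values at the integers are independent, so $\Prob(N_Z\ge L)\ge2^{-L}$ and $I(1)\le\log2$. Antezana, Buckley, Marzo \& Olsen \cite{ABMO} proved that $\Prob(N_Z=0)\ge e^{-CL}$ in this model, so $I(0)<\infty$. Being convex, finite and lower semicontinuous on $[0,1]$, the function $I$ is continuous there. The last sentence of Theorem \ref{main} follows from these properties and the Gaussian case of Theorem \ref{general}.

\subsection{The probability of exactly $k$ zeros.}

Work in model (C), and let $k/K\to x\in(0,1)$. The upper bound in \eqref{local} follows from the LDP. We prove the lower bound.

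Write $Z=Z^\circ+h_w$, where $w=(Z(0),Z(K))$ and $h_w=\Esp[Z\mid w]$. By \eqref{kernel}, the covariance of $w$ tends to $2\,\mathrm{Id}$, and $\|h_w\|_1\le C|w|\log K$. Let $g$ be an independent copy of $Z$. In order to fix the parity of the number of zeros, put
\[
\widetilde Z=Z^\circ+h_{(1,(-1)^k)}+K^{-1}g,\qquad u(Z^\circ)=\Prob(N_{\widetilde Z}\ge k\mid Z^\circ).
\]
The law of $\widetilde Z$ differs from that of $(1+K^{-2})^{1/2}Z$ only in the two coordinates $w$, and it has density at most $CK^2$ with respect to the latter. Also $\Prob(\|\widetilde Z-Z\|_1>\eps K)$ decays faster than any exponential. We apply Lemma \ref{stable} to both processes and find, for all $\eps,M>0$ and large $K$,
\[
\Prob(|N_{\widetilde Z}-N_Z|\ge\eps K)\le e^{-MK}.
\]
Given $Z^\circ$, the two processes are independent. Hence $\Prob(N_Z\ge k+\eps K,\ u<3/4)\le4e^{-MK}$, and likewise $\Prob(N_Z\le k-\eps K,\ u>1/4)\le4e^{-MK}$. By the LDP and the continuity of $I$,
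\[
\pi_K:=\min\{\Prob(u\ge3/4),\Prob(u\le1/4)\}\ge e^{-KI(x)-o(K)}.
\]
The function $u$ is a Gaussian smoothing at scale $1/K$ of an indicator, so $|\nabla u|\le K$. Its truncation to $[1/4,3/4]$ has variance at least $\pi_K/16$. The Gaussian Poincar\'e inequality then gives $\Prob(1/4\le u\le3/4)\ge\pi_K/(16K^2)$.

\begin{lemma}\label{exact}
If $K$ is large, $\|Z^\circ\|\le K$ and $1/4\le u(Z^\circ)\le3/4$, then $\Prob(N_{\widetilde Z}=k\mid Z^\circ)\ge K^{-C}$.
\end{lemma}

Since $\Prob(\|Z^\circ\|>K)\le e^{-cK^2}$, we obtain $\Prob(N_Z=k)\ge cK^{-2}\Prob(N_{\widetilde Z}=k)\ge K^{-C}\pi_K$. This proves \eqref{local}.

\subsection{General coefficients.}\label{sec:general}

From now on $\xi$ is as in Theorem \ref{general}, with law $\mu$, and $Z$ is given by (C) or (Q). Then $Z=\sum_{n=1}^La_ne_n$, where $e_n(t)$ is $\sqrt{2/L}$ times the cosine or sine of $\pi\lambda_nt$. The $\lambda_n$ are equidistributed in $[0,1]$. We write $q(\phi)=\int\phi\,dq$ and denote relative entropy by $H(\cdot|\cdot)$.

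We shall use the weighted Pinsker inequalities of Bolley \& Villani \cite{BV}. If $\mu'$ is a sub-Gaussian law on a Euclidean space and $H=H(\nu|\mu')$, then
\begin{equation}\label{pinsker}
\int|y|\,d|\nu-\mu'|\le C\sqrt H,\qquad\int|y|^2\,d|\nu-\mu'|\le C(\sqrt H+H).
\end{equation}
Here $C$ depends only on a square-exponential moment of $\mu'$.\\

\noindent{\bf Zeros as a winding number:}
For $(u,v,z)\in\R^3$ put
\[
\varrho=(u^2+v^4)^{1/4},\qquad\Phi=\frac{|v|(v^2-2uz)}{\pi\varrho^4},\qquad\Phi_r=\Phi\cdot\min(1,\varrho/r)^2 .
\]
The function $\pi\Phi(\jet f)$ is the derivative of $\arg(f'|f'|+if)$. This angle crosses $\pi\mathbb Z$ exactly at the zeros of $f$, and always upwards. So, if $f$ has no multiple zero in $[t_1,t_2]$,
\begin{equation}\label{winding}
\Big|N_f[t_1,t_2]-\int_{t_1}^{t_2}\Phi(\jet f)\Big|\le1 .
\end{equation}
We have $|\Phi|\le(1+|z|)/\varrho$, and $\{\varrho\le r\}$ has area $Cr^3$ in the $(u,v)$ plane. Therefore $\Phi\in L^2(\gamma)$ and $\gamma(|\Phi-\Phi_r|)\le Cr^2$. The function $\Phi$ is even, $\Phi_r$ is continuous, and $|\Phi_r|\le(1+|z|)/r$.

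Apply \eqref{winding} and the Rice formula to the sum of the process (S) and an independent stationary Gaussian wave of frequency $\pi\lambda$ and variance $\tau$. This gives
\begin{equation}\label{rice}
\int\Phi\,dN(0,\Sigma+\tau\Theta(\lambda))=\Big(\frac{1/3+\tau\lambda^2}{1+\tau}\Big)^{1/2},\qquad\tau\ge0 .
\end{equation}
In particular $\gamma(\Phi)=1/\sqrt3$.\\

\noindent{\bf Smooth functionals:}
Let $q_a$ be the law of $\jet Z(t)$ when $a=(a_n)$ is fixed and $t$ is uniform on $[0,L]$. For $\phi\in C_c^\infty(\R^3)$ define
\[
G_\phi(a)=\int_0^L\phi(\jet Z)=Lq_a(\phi),\qquad d_{\phi,q}(\lambda)=\tr\big(\Theta(\lambda)\,q(\nabla^2\phi)\big).
\]
The map $a\mapsto\jet Z$ is bounded from $\ell^2$ to $L^2[0,L]$, and $|\jet e_n|\le CL^{-1/2}$. Hence $G=G_\phi$ satisfies, for $j\le3$,
\begin{equation}\label{derivatives}
\begin{gathered}
|\nabla G|^2\le CLq_a(|\nabla\phi|^2),\qquad\|\nabla^2G\|_{\rm op}\le C_\phi,\\
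|\partial_n^jG|\le C_\phi L^{1-j/2},\qquad|\nabla\partial_n^jG|\le C_\phi L^{(1-j)/2}.
\end{gathered}
\end{equation}
The matrix $L\,\jet e_n(t)\jet e_n(t)^T-\Theta(\lambda_n)$ is a combination of $\cos(2\pi\lambda_nt)$ and $\sin(2\pi\lambda_nt)$ with bounded coefficients. Bessel's inequality thus gives
\begin{equation}\label{diagonal}
\sum_n\big(\partial_n^2G-d_{\phi,q_a}(\lambda_n)\big)^2\le C_\phi .
\end{equation}
We also record the following fact.

\begin{itemize}
\item[$(*)$] Let $W=\sum w_ne_n$, with $w_n$ independent and centered, $\Esp w_n^4\le CL^{2/5}$, and $L^{-1}\sum\var(w_n)\Theta(\lambda_n)\to\Gamma$. Let $f=f_L$ be deterministic, and suppose that the law of $\jet f(t)$, for $t$ uniform on $[0,L]$, tends to $q$. Then the law in $t$ of $(\jet f(t),\jet W(t))$ tends in probability to $q\otimes N(0,\Gamma)$.
\end{itemize}
Indeed, by orthogonality, the oscillating part of the covariance of $\jet W(t)$, and its cross covariance with $\jet W(t')$, have mean square at most $CL^{-2}\sum\var(w_n)^2\to0$ over $(t,t')$. By Lyapunov's theorem, $(\jet W(t),\jet W(t'))$ is asymptotically $N(0,\Gamma)^{\otimes2}$ outside a set of pairs of measure $o(L^2)$. Computing the first two moments of the average of a test function gives $(*)$.

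Let $v_L(\phi)$ be $\var(G_\phi)/L$ computed for \emph{Gaussian} coefficients, and put
\[
\sigma_L^2(\phi)=v_L(\phi)+\frac{\Esp\xi^4-3}4\int_0^1d_{\phi,\gamma}^2 .
\]

\begin{lemma}\label{smooth}
For even $\phi\in C_c^\infty(\R^3)$, as $\beta\to0$,
\[
\limsup_{L\to\infty}\Big|\frac1L\log\Esp e^{\beta G_\phi}-\beta\gamma(\phi)-\frac{\beta^2}2\sigma_L^2(\phi)\Big|=o(\beta^2).
\]
\end{lemma}

We claim that
\begin{equation}\label{variance}
\limsup_{L\to\infty}|\sigma_L^2(\phi)-\sigma^2|\longrightarrow0\qquad\text{as }\phi\to\Phi\text{ in }L^2(\gamma).
\end{equation}
For Gaussian coefficients, \eqref{jensen} at $t=0$ and $t=L$ shows that the number of zeros outside $J_*$ is bounded in $L^2$. So \eqref{winding} and Lemma \ref{decoupling} give $\limsup L^{-1}\var(N_Z-G_\phi)\le p\,\gamma((\Phi-\phi)^2)$. Also $\var(N_Z)/L\to\pi V^2$ by \cite{ADL,GW}. This deals with $v_L$.

Next, $d_{\phi,\gamma}(\lambda)$ is twice the derivative at $\tau=0$ of $\int\phi\,dN(0,\Sigma+\tau\Theta(\lambda))$. This derivative is a continuous functional on $L^2(\gamma)$, uniformly in $\lambda$. By \eqref{rice}, $d_{\phi,\gamma}(\lambda)\to\sqrt3(\lambda^2-1/3)$. The square of this limit has integral $4/15$, which proves \eqref{variance}.\\

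\noindent{\bf Approximation at the exponential scale:}
The next statement is the core of Theorem \ref{general}.

\begin{proposition}\label{approx}
For every $\eps>0$ there is $\delta>0$ with the following property. If $\phi\in C_c^\infty$ and $\|\Phi-\phi\|_{L^2(\gamma)}\le\delta$, then for every sufficiently small $D>0$ and all large $L$,
\[
\Prob\big(|N_Z-G_\phi-L\gamma(\Phi-\phi)|>\eps\sqrt D\,L\big)\le e^{-DL}.
\]
\end{proposition}

\begin{proof}
Let $\eta\in(0,1)$, to be chosen later, and put
\[
s_0=\eta D,\qquad r=s_0^{1/4},\qquad B=\log(1/r).
\]
The required smallness of $D$ may depend on $\eta,\delta,\phi$. Constants without subscript depend only on $\mu$. Suppose that the inequality fails along a sequence $L\to\infty$.

Let $S=\{n:|a_n|>L^{1/10}\}$. Outside an event of probability $Ce^{-2DL}$ we have
\begin{equation}\label{apriori}
\sum_{n\in S}a_n^2\le CDL,\qquad\Big|\frac1L\sum_na_n^2\Theta(\lambda_n)-\Sigma\Big|\le C\sqrt D,\qquad\int_0^L(\M_Z-B)_+^2\le CDL .
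\end{equation}
The first bound holds because $\Esp\exp(c\sum_Sa_n^2)\to1$ for small $c$. The second is Bernstein's inequality.

For the third, note that $F(a)=\|(\M_Z-B)_+\|_{L^2[0,L]}$ is convex and $2$-Lipschitz. A centered sub-Gaussian variable is dominated in the convex order by a multiple $C\zeta$ of a standard Gaussian, as one sees by comparing integrated tails. Hence $\Esp e^{\theta F(a)}$, for $\theta>0$, is at most its value for such Gaussian coefficients. For these, $\Esp F^2\le Ce^{-cB^2}L\le DL$, and Gaussian concentration gives the bound.

Under \eqref{apriori}, the triple $\big(N_Z/L,\ q_a,\ L^{-1}\sum_{n\notin S}a_n^2\Theta(\lambda_n)\big)$ lies in a compact metric space. Consider its law given \eqref{apriori} and the event of the proposition, and take a point $(\overline N,q,\Sigma')$ in the support of a subsequential limit. Along a subsequence, there are sub-events of probability $e^{-DL-o(L)}$ or more on which the triple converges uniformly to this point. Then $q$ has second moment at most $C$, $|\Sigma'-\Sigma|\le C\sqrt D$, and
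\begin{equation}\label{absurd}
|\overline N-q(\phi)-\gamma(\Phi-\phi)|\ge\eps\sqrt D .
\end{equation}
By Fubini's theorem we can fix $S$ and $(a_n)_{n\in S}$ so that the corresponding section of the sub-event has $\mu^{\otimes S^c}$-measure at least $e^{-2DL}$. Note that $|S|=o(L)$. From now on $(a_n)_{n\notin S}$ has the law $\mu^{\otimes S^c}$ conditioned on this section.

Define $a(s)$, $s\ge0$, as follows. For $n\in S$ put $a_n(s)=e^{-s}a_n$. Each other coordinate is replaced by a fresh copy of $\xi$ at the times of its own Poisson clock of rate one. Let $Z_s=\sum a_n(s)e_n$. Given $a$, the variable $a_n(s)$ has mean $e^{-s}a_n$, and for $n\notin S$ it has variance $(1-e^{-s})(1+e^{-s}a_n^2)$. By $(*)$, $q_{a(s)}$ converges in probability to
\[
q_s=\text{the law of }e^{-s}y+\zeta_s,\qquad y\sim q,\quad\zeta_s\sim N\big(0,(1-e^{-s})(\Sigma+e^{-s}\Sigma')\big),
\]
with $y$ and $\zeta_s$ independent. In this setting we have two lemmas.

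\begin{lemma}\label{entropy}
$H(q_{s_0}|\gamma)\le H_0:=C_\eta D$.
\end{lemma}

\begin{lemma}\label{core}
$|\overline N-q_{s_0}(\Phi_r)|\le Cr^2=C\sqrt{\eta D}$ for all small $D$.
\end{lemma}

Put $R=\Phi_r-\phi$ and $\beta=\sqrt{H_0}/\delta$. The entropy inequality $\nu(\psi)\le H(\nu|\gamma)+\log\gamma(e^\psi)$, with $\psi=\pm\beta R$, gives
\[
|q_{s_0}(R)-\gamma(R)|\le H_0/\beta+\beta\,\gamma(R^2e^{\beta|R|})\le3\delta\sqrt{H_0}
\]
for small $D$. The last step is dominated convergence, which applies because $\beta/r\to0$. Furthermore $|q_{s_0}(\phi)-q(\phi)|\le C_\phi s_0$ and $\gamma(|\Phi-\Phi_r|)\le Cr^2$. So the left side of \eqref{absurd} is at most
\[
C\sqrt{\eta D}+3\delta\sqrt{C_\eta D}+C_\phi D .
\]
Choosing $\eta$, then $\delta$, then $D$ small gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\eps\in(0,1/10)$. By \eqref{variance}, we can choose an even $\phi$ such that $|\sigma_L^2(\phi)/\sigma^2-1|\le\eps$ for large $L$ and Proposition \ref{approx} applies with $\eps\sigma$ in place of $\eps$. Put $\overline G=G_\phi-L\gamma(\phi)$ and take $D=x^2/\sigma^2$. For small $x$ and large $L$,
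\begin{equation}\label{transfer}
\Prob\big(|N_Z-L/\sqrt3-\overline G|>\eps xL\big)\le e^{-x^2L/\sigma^2}.
\end{equation}
It suffices to consider sequences $x_i\to0$, with $L_i\to\infty$ as fast as we wish, along which $\sigma^2_{L_i}(\phi)$ has a limit $\overline\sigma^2$. By Lemma \ref{smooth} we can arrange that
\[
(x_i^2L_i)^{-1}\log\Esp e^{\theta x_i\overline G}\to\theta^2\overline\sigma^2/2
\]
for rational $\theta$, hence by convexity for all $\theta$. The G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives $(x_i^2L_i)^{-1}\log\Prob(\pm\overline G\ge bx_iL_i)\to-b^2/(2\overline\sigma^2)$ for $b=1-\eps$ and $b=1+\eps$. The event in \eqref{transfer} is negligible in comparison. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{remark}\label{necessary}
Suppose that the coefficient of $\cos(Kt)$ exceeds $A\sqrt L$ in modulus, and that the squares of the others have sum at most $2L$. By \eqref{sampling}, this one term determines the sign of $Z$ at all but $CL/A^2+1$ integers of $[0,L]$. So $N_Z\ge0.9L$ for large $A$ and $L$, and $\Prob(N_Z\ge0.9L)\ge\frac12\Prob(|\xi|>A\sqrt L)$. Thus exponential concentration holds if and only if $\xi$ is sub-Gaussian.
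\end{remark}

\section{Proofs of the Lemmas}

\begin{proof}[Proof of Lemma \ref{decoupling}]
We use Chen, Dafnis \& Paouris \cite[Theorem 1(i)]{CDP}. It states that if the covariance of centered jointly Gaussian vectors $(y_j)$ is at most $p$ times its block diagonal part, then $\Esp\prod f_j(y_j)\le\prod(\Esp f_j(y_j)^p)^{1/p}$ for all measurable $f_j\ge0$.

By \eqref{sampling} and the choice of $t_*$, this applies to $y_j=\jet Z(t+j)$, $t_*\le j<L-t_*$, with $p$ independent of $L$ and of $t\in[0,1]$. Taking $f_j=e^R$ and using Jensen's inequality in $t$ gives the first bound. For bounded $R$, take $f_j=e^{\beta R}$ and expand to second order in $\beta$. This gives $\var\sum R(y_j)\le p\sum\var R(y_j)$. Approximation and integration in $t$ give the second bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{crowded}]
Let $n(z,R)$ count the zeros in $[z-R,z+R]\cap[0,L]$. For a crowded zero $z$, let $R_z$ be the largest $R$ with $n(z,R)\ge72R$. Then $R_z\ge A/72$. If $|t-z|\le R_z$, then \eqref{jensen} with radius $2R_z$ gives $|f(t)|\le e^{-36R_z}\M_f(t)$. So $[z-R_z,z+R_z]\cap[0,L]\subset E$. Since $|E|<L$, this intersection has length at least $R_z$.

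By Vitali's lemma, some disjoint family of the intervals $[z-R_z,z+R_z]$ has triples that cover all crowded zeros. By maximality $n(z,3R_z)<216R_z$. Summing over the family proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stable}]
The norm $\|\M_Z\|_{L^2[0,L]}$ is $2$-Lipschitz in the coefficients and has second moment at most $4L/3$. So $\int_0^L\M_Z^2\le C_1L$ outside an event of probability $e^{-2ML}$, where $C_1=C_1(M)$. We work under this bound.

\medskip\noindent{\bf Crowded zeros:}
The set $E$ of Lemma \ref{crowded} is contained in $\{\M_Z\ge e^{A/4}\}\cup\{|Z|\le e^{-A/4}\}$. The first set has measure at most $C_1e^{-A/2}L$. By Lemma \ref{decoupling}, the probability that the second meets $J_*$ in measure more than $\eps'L$ is at most $e^{-\theta\eps'L}(1+Ce^{p\theta-A/4})^{L/p}$. Choose $\eps'$ small, then $\theta$ large, then $A$ large. Outside an event of probability $e^{-2ML}$, there are then at most $\eps L/4$ crowded zeros. A cell $[j,j+1]$ containing any other zero has fewer than $A$ zeros.

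\medskip\noindent{\bf Almost double zeros:}
Put $n=\lceil\eps L/(4A)\rceil$. Call the cell $[j,j+1]$ \emph{rough} if $|Z''|>C_2$ somewhere on $[j-1,j+2]$. By \eqref{taylor}, at most $n$ cells are rough if $C_2\ge1$ is large enough. Let $1/\tau$ be an integer. Call a cell in $J_*$ \emph{critical} if it is not rough and contains a zero at which $|Z'|\le\tau$. Such a cell contains a point $t\in\tau\mathbb Z\cap[j,j+1)$ with
\begin{equation}\label{box}
|Z(t)|\le2C_2\tau^2,\qquad|Z'(t)|\le2C_2\tau .
\end{equation}

We claim that any $n$ points $t_j$ in distinct cells of $J_*$ include $m=\lfloor cn\rfloor$ points at which the joint density of $(Z,Z')$ is at most $C^m$. Suppose that $i<m$ points have been chosen. Let $\Pi$ be the orthogonal projection onto the span of the $3i$ coordinates of $\jet Z$ at these points. Applying \eqref{sampling} to an orthonormal basis of this span gives $\sum_j\Esp|\Pi\,\jet Z(t_j)|^2\le3Ci$. If $c$ is small, some $\jet Z(t_j)$ therefore has conditional covariance at least $\Sigma/4$. We choose this point next, and the claim follows.

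There are at most $2^L\tau^{-m}$ sets of $m$ grid points in distinct cells. We sum the probability of \eqref{box} over those sets that satisfy the density bound. This shows that the probability of $n$ or more critical cells is at most $2^L(CC_2^2\tau^2)^m$, which is below $e^{-2ML}$ for small $\tau$.

\medskip\noindent{\bf The other zeros:}
Discard the crowded zeros, those outside $J_*$, and those in rough or critical cells. For large $L$ these number at most $\eps L$. Put $b=\tau/(4C_2)$. Each remaining zero $z$ has $|Z'|\ge\tau/2$ on $[z-2b,z+2b]$, so the intervals $(z-b,z+b)$ are disjoint. If $u$ does not change sign on one of them, that interval contributes at least $\tau b^2/4$ to $\|u-Z\|_1$. Hence $\Lambda=4/(\tau b^2)$ works.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exact}]
All probabilities are conditional on $Z^\circ$. Write $\widetilde Z(t)=P(\cos(\pi t/K))$ with $P$ a polynomial, and let $N(P)$ count its zeros in $[-1,1]$.

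For $y,y'\in[-1,1]$, consider the divided differences $P[y]$, $P[y,y]$, $P[y,y,y']$, $P[y,y,y',y']$. They are linearly independent on the span of the Chebyshev polynomials of degrees $1$ to $4$. Indeed, a quartic annihilated by all four is a multiple of $(x-y)^2(x-y')^2$, which has positive mean for the Chebyshev weight. By compactness, their joint density is at most $K^C$, uniformly in $y,y'$. Consequently $\jet P(y)$ has density at most $K^C$, and $(P(y),P'(y),P(y'),P'(y'))$ has density at most $K^C|y-y'|^{-4}$. In particular the zeros of $P$ in $[-1,1]$ are almost surely simple.

Let $g_1$ be an independent copy of $g$, and let $P_\theta$ be obtained by replacing $g$ by $g\cos\theta+g_1\sin\theta$. Then $\Prob(N(P_0)\ge k>N(P_{\pi/2}))=u(1-u)\ge3/16$. Cut $[0,\pi/2]$ into $1/\tau$ equal steps. By rotation invariance, $Q=P_{\pi\tau/2}$ satisfies
\[
\Prob(N(P)\ge k>N(Q))\ge3\tau/16 .
\]
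Outside an event of probability $e^{-cK}$ we have $\|g\|,\|g_1\|\le2\sqrt K$. Then $|P-Q|<\tau$ on $[-1,1]$, and the values of $P$ and $Q$ at $1$ and $-1$ are close to $1$ and $(-1)^k$. So $N(P)$ and $N(Q)$ have the parity of $k$. Also, by Markov's inequality, the first three derivatives of $P$ are bounded by $K^8$.

Suppose in addition that $N(P)>k>N(Q)$. Then $N(P)-N(Q)\ge4$, so $|P|\le\tau$ on at least two intervals between consecutive zeros of $P$. Hence $P$ has critical points $y_1\ne y_2$ with $|P(y_i)|\le\tau$. Put $v=\tau^{1/4}$. There are two cases.

If $|y_1-y_2|\le v$, then $P''$ vanishes between them. At some point of a grid of mesh $v$ we then have $|P|\le K^Cv^3$, $|P'|\le K^Cv^2$ and $|P''|\le K^Cv$. This has probability at most $K^Cv^5$.

Otherwise, $|P|\le K^C\tau$ and $|P'|\le K^C\sqrt\tau$ at two points $y,y'$ of a grid of mesh $\sqrt\tau$, with $|y-y'|\ge v/2$. This has probability at most $K^C\tau^3\sum|y-y'|^{-4}\le K^C\tau^2v^{-3}$.

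Altogether $\Prob(N(P)=k)\ge3\tau/16-K^C\tau^{5/4}-e^{-cK}$. Take $1/\tau$ to be a large fixed power of $K$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Here constants may depend on $\phi$. Write $G=G_\phi$ and $d=d_{\phi,\gamma}$. Let $\Esp_\beta$ refer to the law tilted by $e^{\beta G}$. Since $|G|\le CL$, its relative entropy is at most $C|\beta|L$. The second inequality in \eqref{pinsker} bounds the quadratic transport cost of one coordinate. Coupling the coordinates one at a time (Marton's argument), we obtain a coupling of the tilted and the original coefficients with
\begin{equation}\label{coupling}
\Esp|a-a'|^2\le C|\beta|^{1/2}L .
\end{equation}

\noindent{\bf Gaussian coefficients:}
The Gaussian covariance identity gives $\Esp_\beta G-\Esp G=\beta\,\Esp_\beta\Psi$ and $\Esp\Psi=\var G$, where
\[
\Psi(a)=\int_0^1\Esp_\zeta\big\langle\nabla G(a),\nabla G(ua+\sqrt{1-u^2}\,\zeta)\big\rangle\,du
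\]
and $\zeta$ is a standard Gaussian vector. By \eqref{derivatives}, $\Psi$ is $C\sqrt L$-Lipschitz. So $|\Esp_\beta\Psi-\Esp\Psi|\le C|\beta|^{1/4}L$. Since $\Esp G/L\to\gamma(\phi)$, integration in $\beta$ proves the lemma in this case.

\medskip\noindent{\bf Interpolation:}
Let $a_n=\xi_n\sin\theta+\zeta_n\cos\theta$, with all $\xi_n\sim\mu$ and $\zeta_n\sim N(0,1)$ independent, and let $\dot a_n=da_n/d\theta$. Then
\[
\frac d{d\theta}\log\Esp e^{\beta G}=\sum_n\Esp_\beta A_n,\qquad A_n=\beta\,\Esp_\beta\big[\dot a_n\partial_nG\mid(a_j)_{j\ne n}\big].
\]
Let $g_n$ and $d_n$ be the values of $\partial_nG$ and $\partial_n^2G$ at $a_n=0$. By \eqref{derivatives},
\begin{equation}\label{cavity}
|\partial_nG-g_n|\le C|a_n|,\quad\partial_nG=g_n+d_na_n+O(L^{-1/2}a_n^2),\quad\partial_n^2G=d_n+O(L^{-1/2}|a_n|).
\end{equation}
Let $H$ be the entropy of the tilted conditional law of $(\xi_n,\zeta_n)$ relative to its original law. By Jensen's inequality, $H$ is at most $\beta$ times the difference of the two conditional means of $G$. So \eqref{pinsker} gives $H\le C|\beta|((1+|g_n|)\sqrt H+H)$. For small $\beta$ it follows that $H\le C\beta^2(1+g_n^2)$. Using \eqref{pinsker} again, together with $\Esp\dot a_n=\Esp\dot a_na_n=0$, we get
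\[
|A_n|\le C\beta^2(1+g_n^2)+CL^{-1/2}.
\]
On $\{|g_n|\le A\}$, dominated convergence gives more. Up to an error that tends to $0$ uniformly as $L\to\infty$, the term $A_n$ equals
\[
\frac d{d\theta}\log\Esp e^{\beta(g_na_n+d_na_n^2/2)}
=\frac{\beta^2}2\Big(g_nd_n\,\Esp\xi^3\,(\sin^3\theta)'+\frac{d_n^2}4(\Esp\xi^4-3)(\sin^4\theta)'\Big)+O_A(|\beta|^3),
\]
where $g_n$ and $d_n$ are held fixed. We integrate over $\theta\in[0,\pi/2]$. The lemma follows once we show that
\[
\text{(a) }\frac1L\sum_n\Esp_\beta g_n^2\ind_{|g_n|>A},\qquad
\text{(b) }\frac1L\sum_n\Esp_\beta(d_n-d(\lambda_n))^2,\qquad
\text{(c) }\frac1L\sum_nd(\lambda_n)\Esp_\beta g_n
\]
tend to $0$, uniformly in $\theta$, when $L\to\infty$, then $\beta\to0$, then $A\to\infty$.

By \eqref{diagonal} and \eqref{cavity}, it is enough to prove two things. The first is that $q_a(\nabla^2\phi)\to\gamma(\nabla^2\phi)$ in probability. The second is (a) and (c) with $a_n$ or $\partial_nG$ in place of $g_n$, allowing any bounded deterministic weights in (c). Now $\nabla G$ is $C$-Lipschitz and $q_a(\nabla^2\phi)$ is $CL^{-1/2}$-Lipschitz, so \eqref{coupling} reduces both to $\beta=0$. The first then follows from $(*)$, and the assertions on $a_n$ are immediate.

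For Gaussian coefficients, $\partial_nG$ is odd and $C$-Lipschitz, hence centered and uniformly sub-Gaussian. This gives (a) and (c) in that case. In general, let $F=\sum_n\chi_n(\partial_nG)$, where $|\chi_n'(0)|+\|\chi_n''\|_\infty\le C$ and $\|\chi_n'''\|_\infty\le\tau$. The chain rule and \eqref{derivatives} give $|\partial_j^3F|\le C(\tau+L^{-1/2})$. By Lindeberg's replacement argument, $\Esp F/L$ is within $C(\tau+L^{-1/2})$ of its Gaussian value. For (c), take $\chi_n$ linear. For (a), take $\chi_n(y)=A^2\chi(y/A)$, where $\chi\ge0$ is smooth, vanishes on $[-1/2,1/2]$ and equals $y^2$ outside $[-1,1]$; then $\tau=C/A$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{entropy}]
Let $\nu_s$ be the law of $(a_n(s))_{n\notin S}$, and let $\nu_s^n$ be this law with the $n$-th coordinate resampled. For $s>0$, the density of $\nu_s$ with respect to $\mu^{\otimes S^c}$ is bounded above and below. Differentiation gives
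\[
-\frac d{ds}H(\nu_s|\mu^{\otimes S^c})=\sum_{n\notin S}\big(H(\nu_s|\nu_s^n)+H(\nu_s^n|\nu_s)\big)=:L\,\mathcal E_L(s).
\]
The initial entropy is at most $2DL$. By Fatou's lemma, $\mathcal E=\liminf_L\mathcal E_L$ satisfies $\int_0^\infty\mathcal E\le2D$.

Put $\ell_s=\log(dq_s/d\gamma)$ and $\mathcal J(s)=q_s(|\nabla\ell_s|^2)$, which is finite for $s>0$. Put also $\Sigma_s=e^{-s}\Sigma'+(1-e^{-s})\Sigma$, so that $|\Sigma_s-\Sigma|\le C\sqrt De^{-s}$. We shall prove that
\begin{equation}\label{fisher}
\frac{\mathcal J(s)}{1+\mathcal J(s)}\le C\big(\mathcal E(s)+De^{-2s}\big),\qquad\log\mathcal J(s)\le C(1+\mathcal E(s)).
\end{equation}

\noindent{\bf Stein's identity:}
Fix $s>0$, and pass to a subsequence along which $\mathcal E_L(s)\to\mathcal E(s)$. Write $b=a(s)$. For $\psi\in C_c^\infty(\R^3)$ put $G=G_\psi$, $d=d_{\psi,q_s}$ and $\rho^2=q_s(|\nabla\psi|^2)$. Let $g_n$ be the value of $\partial_nG$ at $b_n=0$. We have $\Esp\max_{n\notin S}b_n^4\le CL^{2/5}$, and $|b|^2/L$ is bounded in $L^2$. So \eqref{derivatives} and \eqref{diagonal} give
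\begin{equation}\label{prediction}
\frac1L\Esp\sum_{n\notin S}\big(g_n+d(\lambda_n)b_n-\partial_nG\big)^2\to0,\qquad\frac1L\Esp|\nabla G|^2\le C\rho^2+o(1).
\end{equation}
Now $\sum_nb_n\partial_nG=Lq_b(y\cdot\nabla\psi)$. By \eqref{apriori}, the indices in $S$ contribute at most $C\sqrt{DL}\,e^{-s}|\nabla G|$ to this sum. Also $L^{-1}\sum_{n\notin S}\Esp b_n^2\,\Theta(\lambda_n)\to\Sigma_s$. Hence
\begin{equation}\label{stein}
\frac1L\Esp\sum_{n\notin S}g_nb_n=q_s(y\cdot\nabla\psi)-\tr\big(\Sigma_sq_s(\nabla^2\psi)\big)+O(\sqrt De^{-s}\rho)+o(1).
\end{equation}
The variable $g_n$ does not depend on $b_n$. We apply \eqref{pinsker} to the conditional law of $b_n$ given the other coordinates, and then Cauchy--Schwarz. This bounds the left side of \eqref{stein} by $C\sqrt{\mathcal E(s)}\,(\rho+\|d\|_\infty)+o(1)$.

Integration by parts gives
\[
q_s(\nabla^2\psi)=-q_s\big(\nabla\psi\,(\nabla\ell_s-\Sigma^{-1}y)^T\big),\qquad
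q_s(y\cdot\nabla\psi)-\tr\big(\Sigma q_s(\nabla^2\psi)\big)=q_s(\nabla\psi^T\Sigma\nabla\ell_s).
\]
We may assume $\mathcal J=\mathcal J(s)>0$. By truncating $\ell_s$ and then cutting off in space, we can choose $\nabla\psi$ arbitrarily close to $\nabla\ell_s$ in $L^2(q_s)$. Then
\[
\rho^2\le2\mathcal J,\qquad|q_s(\nabla^2\psi)|+\|d\|_\infty\le C(\mathcal J+\sqrt{\mathcal J}),\qquad q_s(\nabla\psi^T\Sigma\nabla\ell_s)\ge c\mathcal J .
\]
So \eqref{stein} yields $\mathcal J\le C(\mathcal J+\sqrt{\mathcal J})(\sqrt{\mathcal E(s)}+\sqrt De^{-s})$. This is the first inequality in \eqref{fisher}.

\medskip\noindent{\bf Large Fisher information:}
Suppose that $\mathcal J$ exceeds a large constant. With the same $\psi$, we have $-\int_0^1d\ge c\mathcal J$ and $\|d\|_\infty\le C\mathcal J$. Thus $|d(\lambda_n)|\ge c\mathcal J$ for at least $cL$ indices $n\notin S$. For these indices, $\widehat b_n=-g_n/d(\lambda_n)$ is a function of the other coordinates. By \eqref{prediction}, at least half of them satisfy $\Esp(b_n-\widehat b_n)^2\le C/\mathcal J$.

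Since $\mu$ is not a point mass, there is $c_0>0$ with $\Prob(|\xi-y|>c_0)\ge c_0$ for every $y$. So the event $\{|b_n-\widehat b_n|>c_0\}$ has probability at least $c_0$ under $\nu_s^n$, and at most $C/\mathcal J$ under $\nu_s$. It follows that $H(\nu_s^n|\nu_s)\ge c_0\log\mathcal J-C$. Summing over these $n$ gives the second inequality in \eqref{fisher}.

\medskip\noindent{\bf Integration in time:}
There is $s_1\in(0,s_0)$ with $\mathcal E(s_1)\le3/\eta$. By \eqref{fisher}, $\mathcal J(s_1)\le C_\eta$. The $q_s$ are the marginals of a diffusion with drift $-y$ and diffusion matrix $2A_s=\Sigma+\Sigma_s$. In particular, for $s\ge s_1$, the law $q_s$ is a Gaussian convolution of $q_{s_1}$ dilated by $e^{s_1-s}$. Convolution decreases the ordinary Fisher information, and the second moments are bounded. Hence $\mathcal J(s)\le C_\eta$ on $[s_1,1]$. For $s\ge1$ the noise $\zeta_s$ alone gives $\mathcal J(s)\le C$.

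The first inequality in \eqref{fisher} now becomes $\mathcal J(s)\le C_\eta(\mathcal E(s)+De^{-2s})$ for $s\ge s_0$. Finally, de Bruijn's formula for this diffusion reads
\[
-\frac d{ds}H(q_s|\gamma)=q_s(\nabla\ell_s^TA_s\nabla\ell_s)+q_s\big(\nabla\ell_s^T(\mathrm{Id}-A_s\Sigma^{-1})y\big)\le C\big(\mathcal J(s)+De^{-2s}\big).
\]
By convexity of the entropy, $H(q_s|\gamma)\to0$ as $s\to\infty$. Integrating over $[s_0,\infty)$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{core}]
Put $f=e^{-s_0}Z$ and $W=Z_{s_0}-f$, so that $N_f=N_Z$. By $(*)$, the law in $t$ of $(\jet f,\jet W)$ converges in probability to that of the independent pair $(y_0,\zeta)=(e^{-s_0}y,\zeta_{s_0})$. The covariance of $\zeta$ is at most $Cr^4\,\mathrm{Id}$, so $\Prob(|\zeta|\le r^2)\ge c$.

For bounded $\psi\ge0$, let $\psi^*(y)=\sup_{|y'-y|\le r^2}\psi(y')$. Lemma \ref{entropy} and the entropy inequality give
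\begin{equation}\label{smallball}
\Esp\psi(y_0)\le Cq_{s_0}(\psi^*)\le C\gamma(\psi^*)+C_\eta r^4\|\psi\|_\infty .
\end{equation}
We shall apply this to bounded upper semicontinuous functions, for which weak convergence gives the upper bounds we need.

Let $\mathcal X=\{t\in[0,L]:\M_f>2B\text{ or }\M_W>1\}$. On this set $1+\M_f+\M_W\le CB\big((\M_f-B)_+^2+\M_W^2\big)$. By \eqref{apriori} and $\Esp\int_0^L\M_W^2\le Cs_0L$,
\begin{equation}\label{exceptional}
\Esp\int_{\mathcal X}(1+\M_f+\M_W)\le C_\eta Br^4L .
\end{equation}

Cut $[0,L]$ into equal cells of length between $r/2$ and $r$, and write $\varrho_h=\varrho(h,h')$. Call a cell \emph{good} if $\varrho_f>r+\varrho_W$ throughout it, and let $\mathcal B$ be the union of the other cells. Since $\varrho$ is subadditive, $\varrho_{f+\tau W}>r$ on good cells for all $\tau\in[0,1]$. So, on a maximal run of good cells, the winding angles of $f$ and $f+W$ differ only by the angles swept along two straight segments. Each of these is less than $2\pi$. By \eqref{winding}, the number of zeros of $f$ on the run is within $5$ of the integral of $\Phi_r(\jet Z_{s_0})$ over it. Consequently
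\begin{equation}\label{comparison}
\Big|N_Z-\int_0^L\Phi_r(\jet Z_{s_0})\Big|\le5+\frac Cr\int_{\mathcal B}(1+|f''|+|W''|)+N_3,
\end{equation}
where $N_3$ counts the zeros of $f$ lying in cells that contain at least three zeros.

\medskip\noindent{\bf The integral over $\mathcal B$:}
By \eqref{exceptional}, the part over $\mathcal X$ contributes at most $C_\eta Br^3L$ in expectation. Let $t\in\mathcal B\setminus\mathcal X$. By \eqref{taylor}, on the cell of $t$ we have $|f''|\le|f''(t)|+1$ and $|W''|\le C$. For any $h$ and any two points of a cell, Taylor's formula gives $\varrho_h(t)\le C\varrho_h(t')+Cr(1+\sup|h''|)$. Applying this to $f$ and to $W$, we find
\[
\varrho_f(t)\le Cr\big(\omega+|f''(t)|\big),\qquad\omega=1+r^{-2}|\jet W(t)| .
\]
In the limit, $\omega$ is independent of $y_0$ and $\Esp\omega^3\le C$. For fixed $\omega$, the function
\[
\psi=(1+|z|)\,\ind\{\varrho\le Cr(\omega+|z|),\ |z|\le CB\}
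\]
satisfies $\gamma(\psi^*)\le Cr^3\omega^3$. By \eqref{smallball}, the expectation of the middle term of \eqref{comparison} is at most $(Cr^2+C_\eta Br^3+o(1))L$.

\medskip\noindent{\bf The term $N_3$:}
Take $A=6B$ in Lemma \ref{crowded}. Then $E\subset\{\M_f>2B\}\cup\{|f|\le r^2\}$. By \eqref{apriori} and \eqref{smallball}, the measure of $E$, and hence the number of crowded zeros, is at most $(Cr^2+C_\eta r^4+o(1))L$.

Each cell contains at most $6B$ other zeros. If a cell contains three zeros, Rolle's theorem and \eqref{taylor} show that its points outside $\mathcal X$ satisfy
\[
|f|\le CBr^3,\qquad|f'|\le CBr^2,\qquad|f''|\le CBr .
\]
The indicator $\psi$ of this box has $\gamma(\psi^*)\le CB^2r^5$. By \eqref{smallball} and \eqref{exceptional}, such cells have expected total length at most $(C_\eta Br^4+o(1))L$. Their uncrowded zeros thus number at most $(C_\eta B^2r^3+o(1))L$ in expectation.

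Divide \eqref{comparison} by $L$. Since $\Phi_r$ is continuous with linear growth, the left side converges in probability to $|\overline N-q_{s_0}(\Phi_r)|$. This limit is therefore at most $Cr^2+C_\eta B^2r^3$. The last term is below $r^2$ for small $D$.
\end{proof}

\section{Notation table}

\begin{tabular}{ll}
$T_K$, $X_K$, $X$ & classical polynomial, stationary polynomial, cardinal sine process\\
$Z$, $L$, $N_Z$ & rescaled process, length of its interval, number of zeros\\
$\Hb$, $\mathcal G$, $\mathcal D$ & its Hilbert space, symmetry group and fundamental domain\\
$\jet f$ & $(f,f',f'')$\\
$\Theta$, $\Sigma$, $\gamma$ & jet covariance at one frequency, its average, $N(0,\Sigma)$\\
$\M_f$ & majorant of $f$ and its derivatives, see \eqref{taylor}\\
$\varrho$, $\Phi$, $\Phi_r$ & gauge, winding density and its truncation, see \eqref{winding}\\
$q_a$, $G_\phi$ & law of $\jet Z$ at a uniform point, $Lq_a(\phi)$\\
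$d_{\phi,q}$ & $\tr(\Theta\,q(\nabla^2\phi))$\\
$q_s$ & limit law of the jet after resampling for time $s$\\
$s_0$, $r$, $B$ & $\eta D$, $s_0^{1/4}$, $\log(1/r)$
\end{tabular}

\end{document}
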